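\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dz}{\partial_z}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Convergence of Asymptotic Models for Internal Waves\\ without Surface Tension}
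\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bona, Lannes and Saut showed that a hierarchy of internal wave models is consistent with the two-fluid Euler equations. We prove convergence in all five of their weakly nonlinear regimes, in horizontal dimension $d=1,2$ and without surface tension. For every $T$, the Euler equations are solved on $[0,T/\eps]$ for data that are analytic in a strip whose width tends to zero as a power of the amplitude $\eps$. Consequently, every solution of a model that is bounded in a Sobolev space of high enough order is followed by an exact solution, to the precision of the model. In the one-dimensional Boussinesq, intermediate long wave and Benjamin--Ono regimes, the width required is $\sqrt\eps$, and we prove that this order is optimal.

\bigskip
Nous d\'emontrons, sans tension superficielle et sur tout intervalle $[0,T/\eps]$, la convergence des mod\`eles faiblement non lin\'eaires d'ondes internes de Bona, Lannes et Saut. La largeur d'analyticit\'e requise tend vers z\'ero avec l'amplitude, ce qui permet de traiter les solutions de r\'egularit\'e Sobolev des mod\`eles.
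\end{abstract}

\section{Introduction}

\subsection{General Setting}

Two homogeneous ideal fluids, the lighter one on top, fill the region between a flat bottom and a rigid lid. Bona, Lannes and Saut \cite{BLS} derived model systems for their interface in a range of scaling regimes. They proved consistency: smooth solutions of the Euler equations solve the models up to a small residual. (Their treatment of the Benjamin--Ono regime is formal.) They left open the convergence of solutions. This requires a two-fluid counterpart of the large time existence theorem of Alvarez-Samaniego and Lannes \cite{AL}.

The obstacle is the Kelvin--Helmholtz instability. The two-fluid equations are ill-posed in Sobolev spaces \cite{ITT,KL}, although analytic data give local solutions \cite{SS}. One remedy is surface tension. With it, Ohi and Iguchi \cite{OI} derived the Benjamin--Ono equation on a short time interval, and Lannes \cite{L2} reached the relevant time scale for layers of comparable depths. Paulsen \cite{P} justified the Benjamin--Ono equation for times of order $1/\eps$ when $d=1$ and the inverse Bond number is at least $\eps^2$. He lists the intermediate long wave regime as open. Without surface tension, the error estimates of Duch\^ene, Israwi and Talhouk \cite{DIT} and of Duch\^ene and Iguchi \cite{DI} assume that a uniformly bounded Euler solution exists.

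Another remedy is analyticity, which was used for surface waves by Kano and Nishida \cite{KN} and by Alazard, Burq and Zuily \cite{ABZ}, and for vortex sheets by Caflisch and Orellana \cite{CO}. A shear of size $\eps$ consumes the strip of analyticity at a speed of order $\eps$. A Cauchy--Kowalevski argument starting from width $\sigma_0$ therefore stops at a time of order $\sigma_0/\eps$. It does not cover the whole life of a solution of the model, and it says nothing about Sobolev data.

The observation behind this paper is that the shear travels with the long waves, whereas the unstable short waves hardly move. A given point is exposed to the instability only while a wave is passing. We exploit this through energy estimates on a complex contour whose distance to the real axis depends on both $t$ and $x$. Contours of variable height were used for the Muskat problem by Castro, C\'ordoba, Fefferman and Gancedo \cite{CCFG}, and our choice of the height is related to the ghost weight of Alinhac \cite{A}.

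The rest of the Introduction gives the equations and a summary of the results. Section 2 expands the nonlocal operators on contours, and Section 3 studies the stability of the models. Existence and convergence are proved in Section 4, and optimality in Section 5. Appendix A contains the proof of Proposition \ref{contour}. The two regimes of \cite{BLS} with $\eps\sim1$ are not treated.

\bigskip
\centerline{\it Notation}
\smallskip

The horizontal variable is $X\in\R^d$, written $x$ when $d=1$. We put $D=-i\nabla$, $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\Lambda=\jb D$, and identify a Fourier multiplier with its symbol. The projector onto gradient fields is $\Pi$. When $d=1$, the projector onto positive frequencies is $P$. The Littlewood--Paley blocks are $\Delta_N$, $N\in2^{\mathbb Z}$, and
$$S_N=\sum_{N'\le N}\Delta_{N'},\qquad \cN_r(f)=\sum_N\jb N^r|\Delta_Nf|_{L^\infty}\lesssim|f|_{H^{r+2}}.$$
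The $L^2$ scalar product is $(\cdot,\cdot)$. Finally, $s_1$ is a large absolute integer, $s_0$ is a much larger one, and $s\ge s_0$ is an integer.

\subsection{The Equations}

We use the dimensionless variables of \cite{BLS}. The parameters are the amplitude $\eps$, the shallowness $\mu\lesssim1$ of the upper layer, the depth ratio $0\le\delta\lesssim1$, and the density ratio $\gamma\in(0,1)$, which is fixed. Put
$$h=\sqrt\mu,\qquad g=1-\gamma.$$
Fluid 1 occupies $\eps\zeta<z<1$ and fluid 2 occupies $-1/\delta<z<\eps\zeta$. The unknown is $U=(\zeta,v)$, where $v$ is always a gradient field. It determines potentials $\Phi_1,\Phi_2$ of finite energy, their tangential gradients $u_j=\nabla(\Phi_j|_{z=\eps\zeta})$ and a gradient field $q$ through
\begin{equation}\label{trans}
\left\{\begin{array}{l}
\mu\Delta\Phi_j+\dz^2\Phi_j=0,\qquad \dz\Phi_j=0\ \mbox{ on the walls},\qquad u_2-\gamma u_1=v,\\
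(\dz\Phi_j-\eps\mu\nabla\zeta\cdot\nabla\Phi_j)|_{z=\eps\zeta}=-\mu\nabla\cdot q\qquad(j=1,2).
\end{array}\right.
\end{equation}
The internal wave equations of \cite{BLS} are
\begin{equation}\label{euler}
\dt\zeta+\nabla\cdot q=0,\qquad \dt v+\nabla(g\zeta+\eps p)=0,
\end{equation}
where
$$p=\frac{|u_2|^2-\gamma|u_1|^2}2+\mu\frac{\gamma(\nabla\cdot q-\eps\nabla\zeta\cdot u_1)^2-(\nabla\cdot q-\eps\nabla\zeta\cdot u_2)^2}{2(1+\eps^2\mu|\nabla\zeta|^2)}.$$

The linear theory involves the multipliers
$$m_1=\frac{\tanh(h|\xi|)}{h|\xi|},\qquad m_2=\frac{\tanh(h|\xi|/\delta)}{h|\xi|},\qquad \frac1m=\frac1{m_2}+\frac\gamma{m_1},$$
with $\tanh\infty=1$, and
$$\ell=\sqrt{g/m}\sim\jb{h\xi}^{1/2},\qquad c=\sqrt{gm}.$$
The values of $\ell$ and $c$ at $\xi=0$ are written $\ell_0$ and $c_0$. The dispersion relation is the odd function $\omega(\xi)=\xi c(\xi)$ of one variable. On $\xi>0$, $c$ decreases and $\omega^2/\xi$ increases. Hence
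\begin{equation}\label{group}
c/2\le\omega'\le c\le c_0,\qquad c_0-\omega'\gtrsim1\quad\mbox{for }h|\xi|\ge1 .
\end{equation}
We shall use the auxiliary unknowns
$$a=\ell\zeta,\qquad b=\ell^2\zeta .$$
The linear flow conserves the Sobolev norms of $(a,v)$. The pair $(b,v)$ is the one for which (\ref{euler}) is a system of first order.

\subsection{Principal Results}

The table lists the five weakly nonlinear regimes of \cite{BLS}, the precision $\varrho$ of the corresponding models, and an exponent $\kappa$. As there, FD stands for full dispersion, B for Boussinesq, ILW for intermediate long wave and BO for Benjamin--Ono. The constants implicit in $\sim$ are fixed once and for all.

\begin{center}
\begin{tabular}{|l|l|c|c|c|}
\hline
Regime & Parameters & $\varrho$ & $\kappa$ ($d=1$) & $\kappa$ ($d=2$)\\ \hline
FD/FD & $\mu\sim1$, $\delta\sim1$ & $\eps^2$ & $1/6$ & $1/4$\\
B/FD & $\mu\sim\eps$, $\delta^2\sim\mu$ & $\eps^{3/2}$ & $1/12$ & $1/4$\\
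B/B & $\mu\sim\eps$, $\delta\sim1$ & $\eps^2$ & $1/2$ & $1/4$\\
ILW & $\mu\sim\eps^2$, $\delta^2\sim\mu$ & $\eps^2$ & $1/2$ & $1/4$\\
BO & $\mu\sim\eps^2$, $\delta=0$ & $\eps^2$ & $1/2$ & $1/4$\\ \hline
\end{tabular}
\end{center}
The three cases with $\kappa=1/2$ will be called the \emph{transport regimes}, and the other seven the \emph{dispersive regimes}. For every $T>0$, and with no localization assumption on the data, we prove the following.
\begin{enumerate}
\item \emph{Existence} (Theorem \ref{exist}). Data that are bounded in Sobolev norm in a complex strip of width $K\eps^\kappa$, with $K$ large, give uniformly bounded analytic solutions of (\ref{euler}) on $[0,T/\eps]$.
\item \emph{Convergence} (Theorem \ref{conv}). Any solution of a model that is bounded in $H^{s+1}$ is within $O(\eps^2+\varrho t)$ of an exact solution of (\ref{euler}). The latter is obtained by removing from the initial data the frequencies above $\eps^{-\kappa}/K$. The scalar Korteweg--de Vries (KdV), ILW and BO equations are justified in the same sense.
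\item \emph{Optimality} (Theorem \ref{sharp}). In the transport regimes, the existence theorem is false for the width $k_0\sqrt\eps$ when $k_0$ is small.
\end{enumerate}

\section{Expansions of the Operators on Complex Contours}

\subsection{Fourier Multipliers}

Let $\cA$ be the algebra of entire functions $f$ such that $e^{R|D|}f\in L^2$ for all $R$. A \emph{width} is a constant $\sigma\in[0,1]$ or, when $d=1$, a smooth function $\sigma:\R\to[0,1]$ for which $\theta=|\sigma'|_{W^{N_0,\infty}}$ is small. Here $N_0$ is a large integer depending only on $s$. A \emph{weight} is a function $\lambda=\jb\xi^r\jb{h\xi}^j$, with $r$ and $j$ in a bounded range. For $f\in\cA$, set
$$\cT_{\bf e}f(X)=f(X-i\sigma(X){\bf e}),\qquad \|f\|_\lambda=\sum_{{\bf e}\in\{\pm1\}^d}|\lambda(D)\cT_{\bf e}f|_{L^2}.$$
We write $\|f\|_r$ when $\lambda=\jb\xi^r$, and $\cT=\cT_1$ when $d=1$. Each $\cT_{\bf e}$ is multiplicative. For $r\ge2$ and $j\ge-1/2$ one has $\lambda(\xi+\xi')\lesssim\lambda(\xi)+\lambda(\xi')$, and so
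\begin{equation}\label{tame}
\|f_1f_2\|_\lambda\lesssim\|f_1\|_\lambda\|f_2\|_2+\|f_1\|_2\|f_2\|_\lambda .
\end{equation}

A symbol $B$ has \emph{size} $\lambda_0$ if $|B(\xi)|\lesssim\lambda_0(|\xi|)$ and if, when $d=1$, it extends holomorphically with this bound to the sectors $|\arg(\pm\xi)|<\pi/8$. It is called \emph{bounded} if it has size $1$. The formula $k\coth k=1+2\sum_{n\ge1}k^2/(k^2+\pi^2n^2)$ shows that ${\rm Re}(k\coth k)\sim\jb k$ in these sectors. Thus $m^{\pm1}$, $m_j^{-1}$, $\ell^{\pm1}$ and $c$ obey the same bounds there as on the real axis. The symbols $P$ and $e^{-\nu|\xi|^2}$, $\nu\ge0$, are bounded.

\begin{proposition}\label{contour}
The following estimates are uniform in $h$ and in the width.
\begin{enumerate}
\item[i.] If $B$ has size $\lambda_0$ and $\lambda,\lambda\lambda_0\gtrsim1$, then $\|Bf\|_\lambda\lesssim\|f\|_{\lambda\lambda_0}$. This also holds for Hilbert-valued $f$ and operator-valued $B$.
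\item[ii.] If $d=1$, $B$ is scalar of size $\lambda_0$, $1\lesssim\lambda_0\lesssim\jb\xi^2$ and $1\le r\le3$, then
$$\|[B,f_1]f_2\|_r\lesssim\|f_1\|_{s_1}\|f_2\|_{\jb\xi^{r-1}\lambda_0}.$$
\item[iii.] If $d=1$ and $B$ has size $|\xi|$, then
$$\cT B(D)=\big(B(D)+i\sigma'DB'(D)+E_1+E_0\big)\cT,$$
where $E_1:H^{r+1}\to H^r$ has norm $O(\theta^2)$ and $E_0:H^r\to H^r$ has norm $O(\theta)$, for $0\le r\le3$.
\item[iv.] Suppose that $|\sigma-\bs|\le\bs/4$ and $\theta\le\bs$ for a constant $\bs$. For real $f$ and $r\ge0$,
$$|e^{\bs|D|/4}f|_{H^r}\lesssim\|f\|_r\lesssim|e^{2\bs|D|}f|_{H^r},\qquad|\cT_{\bf e}f-f|_{H^r}\lesssim\bs\|f\|_{r+1}.$$
If $d=1$, then also $\|f\|_r\sim|\cT Pf|_{H^r}$.
\end{enumerate}
\end{proposition}

\subsection{Expansion of the Transmission Problem}

The proof below combines the power series method of Nicholls and Reitich \cite{NR} with a regularizing change of variables as in \cite{L1}.

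\begin{proposition}\label{series}
For $\eps|(b,v)|_{H^2}$ small, there are convergent expansions
$$u_j=\sum_{n\ge0}\eps^nu_j^{(n)},\qquad q=\sum_{n\ge0}\eps^nq^{(n)},\qquad p=\sum_{n\ge0}\eps^np^{(n)},$$
whose $n$-th coefficients are homogeneous of degree $n$ in $\zeta$. They belong to $\cA$ if $U$ does. For every width, and $\lambda=\jb\xi^r$ or $\jb\xi^r\jb{h\xi}^{-1/2}$ with $r\ge2$,
\begin{align*}
\|(u_1^{(n)},u_2^{(n)},\ell^2q^{(n)})\|_\lambda&\le C^{n+1}\|(b,v)\|_2^n\|(b,v)\|_\lambda,\\
\|p^{(n)}\|_\lambda&\le C^{n+1}\|(b,v)\|_2^{n+1}\|(b,v)\|_\lambda .
\end{align*}
The constant $C$ is uniform in $\mu$ and $\delta$, including $\delta=0$.
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{Flattening.} Fix an interval $I=(-y_0,y_0)$ contained in $(-1/\delta,1)$ for all admissible $\delta$, and $\chi\in C_c^\infty(I)$ with $\chi(0)=1$. Set $z=y+\eps\eta$, where $\eta=\chi(y)e^{-|y|h|D|}\zeta$. With $\nabla^h=(h\nabla,\partial_y)$ and ${\bf w}=h^{-1}\nabla^h\Phi$ in the new variables, Laplace's equation becomes
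$$\nabla^h\cdot({\bf w}+F)=0,\qquad F={\sf P}(\eps\nabla^h\eta){\bf w},\qquad
{\sf P}(\alpha,\beta)=\begin{pmatrix}\beta\,{\rm Id}&-\alpha\\-\alpha^T&\frac{\alpha\cdot\alpha-\beta}{1+\beta}\end{pmatrix}.$$
The vertical component of ${\bf w}+F$ vanishes on the walls and equals $-h\nabla\cdot q$ on both sides of $y=0$. The horizontal component of ${\bf w}$ has traces $u_1$ and $u_2$ there.

{\bf Step 2.} \emph{The flat problem.} Regard $F$ as given and supported in $I$, and take the Fourier transform. Let $k=h|\xi|$. Write $i\varphi\xi/|\xi|$ for the horizontal component of $\widehat{\bf w}$ and $f$ for the vertical component of $\widehat{\bf w}+\widehat F$. Then
$$\varphi'=k(f-F_2),\qquad f'=k(\varphi-F_1),\qquad\varphi(0^-)-\gamma\varphi(0^+)=v_0,$$
where $F_1,F_2$ are components of $\widehat F$ and $|v_0|=|\widehat v|$. Allow $k$ to be complex, with $|\arg k|<\pi/8$. Let $R$ be the sum of the $L^2_y$ norms of $\varphi$, $f$, $F_1$ and $F_2$. Integrate $(\varphi\bar f)'$ with weight $\gamma$ on $y>0$ and weight $1$ on $y<0$, and take the real part. This gives
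$$|k|R^2\lesssim|k||\widehat F|^2_{L^2_y}+|v_0||f(0)|.$$
Since $f(1)=0$, one has $|f(0)|\lesssim\min(|k|,|k|^{1/2})R$. Therefore
$$R\lesssim|\widehat F|_{L^2_y}+\jb k^{-1/2}|v_0|,\qquad
\sup_y(|\varphi|+|f|)+\frac{\jb k}{|k|}|f(0)|\lesssim\jb k^{1/2}R .$$
In particular, the boundary-value problem for this ordinary differential system is uniquely solvable, holomorphically in $k$. (When $\delta=0$, one takes the decaying solution.) Note that $|\widehat q|=|f(0)/k|$.

Define
$$[F]_\lambda=\sup_{y\in I}\|F(y)\|_\lambda+\Big(\int_I\|F(y)\|^2_{\lambda\jb{h\xi}^{1/2}}dy\Big)^{1/2}.$$
By Proposition \ref{contour}(i), the solution ${\bf w}={\mathcal S}v+{\mathcal K}F$ of the flat problem satisfies
$$[{\bf w}]_\lambda+\|\ell^2q\|_\lambda\lesssim\|v\|_\lambda+[F]_\lambda .$$

{\bf Step 3.} \emph{Iteration.} Proposition \ref{contour}(i) also gives $[\nabla^h\eta]_\lambda\lesssim\|b\|_\lambda$, and the norms $[\cdot]_\lambda$ satisfy (\ref{tame}). Expand ${\bf w}=\sum_n({\mathcal K}{\sf P})^n{\mathcal S}v$ and ${\sf P}$ in powers of $\eps$. Since ${\sf P}(0)=0$, this yields the first estimate. The second follows from (\ref{tame}), because $h\nabla\zeta$ and $h\nabla\cdot q$ are bounded multipliers applied to $b$ and $\ell^2q$.
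\end{proof}

We record three consequences. Put $q^R=\sum_{n\ge2}\eps^{n-2}q^{(n)}$ and define $p^R$ likewise. A norm of such a series means the sum of the norms of its terms. If $\|(b,v)\|_2$ is bounded and $\eps$ is small, the two choices of $\lambda$ give
\begin{equation}\label{rem}
\|\ell q^R\|_r\lesssim\|(a,v)\|_r,\qquad\|\ell^2q^R\|_r+\|p^R\|_r\lesssim\|(b,v)\|_r .
\end{equation}

Next, polarize the estimates with $r=5/2$, and use the Leibniz rule together with $\|b\|_{s-1/2}\lesssim\|a\|_s$. For $|\alpha|\le s-2$ one obtains
\begin{multline}\label{leib}
\|\ell^2(\partial^\alpha q^{(1)}-q^{(1)}(\partial^\alpha\zeta,v))\|_{5/2}+\|\partial^\alpha p^{(1)}-p^{(1)}(\partial^\alpha\zeta,v)\|_{5/2}\\
\le C(\|(a,v)\|_s)\|(a,v)\|_{s+1/2}.
\end{multline}

Finally, $\dt(b,v)$ is a first derivative of a map that is holomorphic and bounded on a ball $\|(b,v)\|_2<1/(C\eps)$, uniformly over constant widths. The abstract Cauchy--Kowalevski theorem \cite{N} then says the following. Complex data of norm at most $R_0\ll1/\eps$ at width $\rho$ give a unique solution, of norm at most $2R_0$ at width $\rho'<\rho$, for a time depending only on $R_0$ and $\rho-\rho'$. This solution is holomorphic in the data, being a uniform limit of Picard iterates.

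\subsection{The First Terms}

Put $A_j=m/m_j$ for $j=1,2$, and $A_0v=hm\nabla\cdot v$. These multipliers are bounded. The classical first-order expansion of the Dirichlet--Neumann operator of each layer (\cite{CS}, \cite[Proposition 1]{BLS}) reads
$$q=(-1)^jm_j\big(u_j+\eps h\nabla(\zeta A_0v)\big)+\eps\Pi(\zeta u_j)+O(\eps^2).$$
Combined with $u_2-\gamma u_1=v$, it gives $q^{(0)}=mv$, $u_j^{(0)}=(-1)^jA_jv$ and
\begin{equation}\label{first}
\begin{aligned}
q^{(1)}&=A_2\Pi(\zeta A_2v)-\gamma A_1\Pi(\zeta A_1v)+ghm\nabla(\zeta A_0v),\\
u_j^{(1)}&=(-1)^jm_j^{-1}\big(q^{(1)}-\Pi(\zeta u_j^{(0)})\big)-h\nabla(\zeta A_0v),\\
p^{(0)}&=\tfrac12\big(|A_2v|^2-\gamma|A_1v|^2-g(A_0v)^2\big),\\
p^{(1)}&=u_2^{(0)}\cdot u_2^{(1)}-\gamma u_1^{(0)}\cdot u_1^{(1)}+h(A_0v)(v\cdot\nabla\zeta-g\nabla\cdot q^{(1)}).
\end{aligned}
\end{equation}
Two features of these formulas matter. First, $p^{(1)}$ is a finite sum of terms
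\begin{equation}\label{cubic}
(B_1v)\,B\ell^2(\zeta B_2v)\qquad\mbox{or}\qquad(B_1v)(B_2v)\,B\ell^2\zeta,
\end{equation}
with $B$ bounded and $B_1,B_2\in\{1,A_0,A_1,A_2\}$. These terms carry the Kelvin--Helmholtz instability. Second, when $\zeta$ is constant one has $q^{(1)}=\zeta\,\fn(D)v$, where, with $k=h|\xi|$,
$$\fn=A_2^2-\gamma A_1^2-gk^2m^2=m^2k^2\big(\sinh^{-2}(k/\delta)-\gamma\sinh^{-2}k\big).$$
Thus $\fn/m$ is a bounded symbol. We write $\fn_0=\fn(0)=(\delta^2-\gamma)/(\gamma+\delta)^2$.

\section{Stability of the Asymptotic Models}

In this section, time ranges over an interval $[0,t_1]\subset[0,T/\eps]$. The symbol $O(\cdot)$ denotes a bound in $H^{s-n}$, where $n$ is an absolute constant that may increase from one occurrence to the next. We take $s_0$ larger than $s_1$ plus all these losses.

\subsection{The Model Systems}

The FD/FD system of \cite{BLS} is the quadratic truncation of (\ref{euler}),
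\begin{equation}\label{FD}
\dt\zeta+\nabla\cdot(mv+\eps q^{(1)})=0,\qquad\dt v+\nabla(g\zeta+\eps p^{(0)})=0.
\end{equation}
The basic systems in the other four regimes are
\begin{equation}\label{model}
\dt\zeta+\nabla\cdot(m_*v+\eps\fn_*\zeta v)=0,\qquad\dt v+\nabla\big(g\zeta+\tfrac\eps2\fn_*|v|^2\big)=0,
\end{equation}
where, with $\cL=1/m_2$,
$$\begin{array}{lll}
\mbox{B/B:}&m_*=\frac1{\gamma+\delta}-\frac{\mu(1+\gamma\delta)}{3\delta(\gamma+\delta)^2}|\xi|^2,&\fn_*=\fn_0,\\[1mm]
\mbox{B/FD:}&m_*=\frac1\gamma-\frac{\cL}{\gamma^2}+\frac{\cL^2}{\gamma^3}-\frac\mu{3\gamma}|\xi|^2,&\fn_*=-1/\gamma,\\[1mm]
\mbox{ILW, BO:}&m_*=\frac1\gamma-\frac{\cL}{\gamma^2},&\fn_*=-1/\gamma.
\end{array}$$

\begin{definition}
An \emph{approximate solution of precision} $\varrho\in[\eps^2,\eps]$ is a function $U=O(1)$ that solves (\ref{FD}) up to a residual $O(\varrho)$.
\end{definition}

By Proposition \ref{series}, bounded solutions of (\ref{euler}) are approximate solutions of precision $\eps^2$. In the B/B, ILW and BO regimes, Taylor's formula gives
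\begin{equation}\label{taylor}
|A_j(\xi)-A_j(0)|+|c-c_0|+|\ell-\ell_0|\lesssim\eps\jb\xi^2\qquad(j=1,2).
\end{equation}
Hence $q^{(1)}=\fn_0\Pi(\zeta v)+O(\eps)$ and $p^{(0)}=\frac12\fn_0|v|^2+O(\eps)$, and moreover $\fn_0=\fn_*+O(\eps)$. In the B/FD regime the same holds with $\sqrt\eps$ in place of $\eps$. In all four regimes, $|m-m_*|\lesssim\varrho\jb\xi^4$ with $\varrho$ as in the table. So bounded solutions of (\ref{model}) are approximate solutions of precision $\varrho$.

\begin{remark}\label{families}
The other members of the families in \cite{BLS} come from (\ref{model}) by three operations. One substitutes $v=(1-\mu\beta\Delta)v_\beta$, applies invertible multipliers to the equations (the BBM trick), and discards terms $O(\varrho)$. These operations are reversible. Bounded solutions of all these systems are therefore approximate solutions of precision $\varrho$ as well.
\end{remark}

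\subsection{The Dispersive Regimes}

\begin{lemma}\label{strich}
In a dispersive regime, suppose that $U$ is bounded in $H^{r+2}$ and solves the linear part of (\ref{FD}) with a source of size $\eps$ in $H^{r+2}$. Then
$$\eps\int_0^{t_1}\cN_r(U)\,dt\le C(T)\eps^\kappa .$$
\end{lemma}

\begin{proof}
By Duhamel's formula, it suffices to treat free waves. Let $G_N(t)$ be the supremum of the kernel of $e^{it\omega(|D|)}\Delta_N^2$.

If $d=2$, then $G_N\lesssim N^2(Nc(N)|t|)^{-1/2}$. Indeed, by (\ref{group}) one may integrate by parts in $|\xi|$ when $|X|\ll c(N)|t|$. Otherwise one uses the decay of the Bessel function $J_0$.

If $d=1$, then $\delta\sim h$. Put $\omega_j=\xi\sqrt{m_j}$ for $\xi>0$. These functions are concave, because
$$-(\sqrt{k\tanh k})''=\sqrt{k\tanh k}\Big(\frac1{\cosh^2k}+\frac14\Big(\frac1k-\frac2{\sinh2k}\Big)^2\Big)\gtrsim k\jb k^{-5/2}.$$
Moreover, $\omega=\sqrt g\,(\omega_2^{-2}+\gamma\omega_1^{-2})^{-1/2}$ is a concave increasing function of $(\omega_1,\omega_2)$. As $A_2\gtrsim\delta$, it follows that
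$$-\omega''\ge-\sqrt g\,A_2^{3/2}\omega_2''\gtrsim h\xi\jb\xi^{-5/2}.$$
Van der Corput's lemma gives $G_N\lesssim\min(N,\jb N^{5/4}(hN|t|)^{-1/2})$.

Let $\tau=T/\eps$. By the $TT^*$ argument and Schur's test, the mean over $[0,\tau]$ of $|e^{it\omega(|D|)}\Delta_Nf|_{L^\infty}$ is at most $C(\tau^{-1}\int_0^\tau G_N)^{1/2}|f|_{L^2}$. Summing in $N$ gives the factor $\tau^{-1/4}$ if $d=2$ and $(h\tau)^{-1/6}$ if $d=1$. In each case this is $C(T)\eps^\kappa$.
\end{proof}

\subsection{The Transport Regimes}

Suppose that $f$ is bounded in $H^1(\R)$ and that $(\dt\pm c_0\dx)f$ is of size $\eps$ in $H^1(\R)$. Then
\begin{equation}\label{max}
F_j=\sup_{t\le t_1,\ j\le y\le j+1}|f(t,y\pm c_0t)|\qquad\mbox{satisfies}\qquad\sum_{j\in\mathbb Z}F_j^2\le C(1+T).
\end{equation}
To see this, use the embedding $H^1(j,j+1)\subset L^\infty$, integrate the time derivative of $|f(t,\cdot\pm c_0t)|^2_{H^1(j,j+1)}$, and sum in $j$.

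Let ${\mathfrak p}=\frac\mu3(\gamma+\frac1\delta)\xi^2$ in the B/B regime and ${\mathfrak p}=\cL-\delta$ in the other two. Given $U_0=(\zeta_0,v_0)$, consider the KdV, ILW or BO equations
\begin{equation}\label{scalar}
\dt f_\pm\pm\dx\Big(c_0f_\pm-\frac{c_0{\mathfrak p}(D)}{2(\gamma+\delta)}f_\pm+\frac34\eps\fn_0\ell_0f_\pm^2\Big)=0,\qquad f_\pm(0)=\frac12\Big(\zeta_0\pm\frac{v_0}{\ell_0}\Big).
\end{equation}
Put $U^{sc}=(f_++f_-,\ell_0(f_+-f_-))$.

\begin{lemma}\label{kdv}
In a transport regime, let $U_0$ be bounded in $H^s$. For every $T$, there is an approximate solution $U^{sc}+O(\sqrt\eps)$ on $[0,T/\eps]$, of precision $\eps^{3/2}$. If $f_-=0$, there is one of the form $U^{sc}+O(\eps)$, of precision $\eps^2$.
\end{lemma}

\begin{proof}
The argument follows \cite{BCL}. The KdV, ILW and BO equations are globally well posed in $H^s$, and their conservation laws bound the $H^2$ norm in terms of that of the data \cite{BS,ABFS}. In the moving frame and the time $\eps t$, the functions $\fn_0f_\pm$ solve these equations, up to dilations of bounded ratio. So $\fn_0\dx f_\pm$ is bounded, and the usual energy estimate bounds $f_\pm$ in $H^s$ on $[0,T/\eps]$.

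By (\ref{taylor}), in the variables $r_\pm=\frac12(\zeta\pm\ell^{-1}v)$ the system (\ref{FD}) reads
$$\dt r_\pm\pm c\,\dx r_\pm\pm\tfrac14\eps\fn_0\ell_0\dx(3r_\pm^2-2r_+r_--r_\mp^2)=O(\eps^2).$$
Also $c$ differs from $c_0-c_0{\mathfrak p}/(2(\gamma+\delta))$ by at most $C\eps^2\jb\xi^4$. Take $r_\pm=f_\pm+e_\pm$, where
$$(\dt\pm c_0\dx)e_\pm=\pm\tfrac14\eps\fn_0\ell_0\dx(2f_+f_-+f_\mp^2),\qquad e_\pm(0)=0 .$$
We have $\pm2c_0\dx(f_\mp^2)=(\dt\pm c_0\dx)f_\mp^2+O(\eps)$, so the last term contributes $O(\eps)$ to $e_\pm$. Now apply (\ref{max}) to $f_\pm$ and their derivatives, and use the Cauchy--Schwarz inequality along the characteristics. This shows that the term $f_+f_-$ contributes $O(\eps\sqrt t)=O(\sqrt\eps)$. The residual is $O(\eps^2)$ plus $\eps$ times the size of $e_\pm$.
\end{proof}

\subsection{Comparison of Approximate Solutions}

\begin{proposition}\label{stab}
In any of the regimes, let $U$ and $U'$ be approximate solutions of precision $\varrho$, with all bounds holding in $H^{r+s_1}$ for an integer $r\ge2$. Then
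$$|(U-U')(t)|_{H^r}\le C\big(|(U-U')(0)|_{H^{r+1}}+\varrho t\big).$$
\end{proposition}

\begin{proof}
Let $W=U-U'$ and $\bar U=(U+U')/2$.

{\bf Step 1.} \emph{The dispersive regimes.} Let $W_1$ be the part of $W$ with frequencies at most $N=\eps^{-\kappa/2}$, and let $W_2=W-W_1$. Since $N^{-48}\le\eps^2$ and $s_1$ is large, $W_2$ and $\dt W_2$ are of size $\eps^2$ in $H^{r+2}$. Let $E$ be the $H^r$ norm of $W_1$ in the variables $(a,v)$. By (\ref{first}),
$$E'\le C\eps N^{3/2}\cN_r(\bar U)E+C\varrho .$$
Lemma \ref{strich} and Gronwall's lemma give the result.

{\bf Step 2.} \emph{The transport regimes.} The symbol $\tilde m=m(\min(|\xi|,1/h))$ is bounded above and below, and $|m-\tilde m|\lesssim\eps^2\xi^4$. Hence
$$\dt W+\dx\begin{pmatrix}0&1\\1&0\end{pmatrix}{\sf S}W=O(\varrho),\qquad
{\sf S}=\begin{pmatrix}g&\eps\fn_0\bar v\\\eps\fn_0\bar v&\tilde m+\eps\fn_0\bar\zeta\end{pmatrix}.$$
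The operator ${\sf S}$ is symmetric and coercive, and its derivatives in $t$ and $x$ are of size $\eps$. Thus $E^2=\sum_{j\le r}({\sf S}\dx^jW,\dx^jW)$ satisfies $E'\le C\eps E+C\varrho$.
\end{proof}

\section{Existence and Convergence for Internal Waves}

\begin{theorem}\label{exist}
Consider one of the five regimes, with $d=1$ or $2$. Let $s\ge s_0$ and $M,T>0$. There exist $K$ and $\eps_0>0$ with the following property. If $\eps\le\eps_0$ and
\begin{equation}\label{data}
K\eps^\kappa\le\sigma_0\le1/K,\qquad|e^{\sigma_0|D|}U_0|_{H^{s+1}}\le M,
\end{equation}
then (\ref{euler}) has a unique analytic solution on $[0,T/\eps]$ with initial value $U_0$, and
$$\sup_{0\le t\le T/\eps}|e^{\sigma_0|D|/K}U(t)|_{H^s}\le K .$$
\end{theorem}

\begin{remark}
Neither $M$ nor $T$ is small. The upper bound on $\sigma_0$ is no restriction, since $\sigma_0$ can always be decreased.
\end{remark}

The proof occupies the next three subsections. Let $J=e^{-\nu|D|^2}$ with $0<\nu\le\eps$, and consider the regularized system
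\begin{equation}\label{reg}
\left\{\begin{array}{l}
\dt a+c\nabla\cdot v+\eps J\nabla\cdot\ell(q^{(1)}+\eps q^R)=0,\\
\dt v+c\nabla a+\eps J\nabla(p^{(0)}+\eps p^{(1)}+\eps^2p^R)=0,\\
\dt b+g\nabla\cdot v+\eps J\nabla\cdot\ell^2(q^{(1)}+\eps q^R)=0,
\end{array}\right.
\end{equation}
with data $JU_0$. The third equation is $\ell$ times the first. The system is semilinear in $H^3$. By Duhamel's formula, its solution is $C^1$ with values in $\cA$, and it continues as long as its $H^3$ norm is small compared with $1/\eps$. We prove the bound of the theorem for this solution, uniformly in $\nu$. Below, $L$ is a large constant that is chosen before $K$ and $\eps_0$.

\subsection{The Dispersive Regimes: a Flat Strip}

Define a width $\sigma(t)$, constant in $X$, by
$$\sigma'=-L\eps w,\qquad w=\sigma+\cN_4(U),\qquad\sigma(0)=\sigma_0/2 .$$
Replace $\|f\|_r$ by the equivalent norm $|e^{\sigma\sum_j|D_j|}f|_{H^r}$. Put
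$$\cE=\|a\|_s^2+\|v\|_s^2+\eps^2w^2\|b\|_s^2,$$
and let $\cF$ be the same expression with $s+1/2$ in place of $s$. Choose $E_*=C(M)\ge4\cE(0)$. We work on an interval where $\cE\le E_*$ and $\sigma\ge\sqrt\eps$. Constants may depend on $E_*$, but not on $L$. For small $\eps$, both $w$ and $w'$ are bounded.

Proposition \ref{contour}(iv) gives $\cN_4(\cT_{\bf e}U)\lesssim w$. Each $\cT_{\bf e}$ commutes with multipliers and products. We claim that
\begin{equation}\label{quad}
\|\ell q^{(1)}\|_{s+1/2}+\|p^{(0)}\|_{s+1/2}\lesssim w\cF^{1/2}.
\end{equation}
For $p^{(0)}$, this is Moser's inequality. In $q^{(1)}$, all terms of the paraproduct decomposition are handled by H\"older's inequality, except $q^{(1)}(S_{N/8}\zeta,\Delta_Nv)$ with $N\ge1$. In these, moving $S_{N/8}\zeta$ to the left of the multipliers produces a commutator of norm at most $CN^{-1}w$, and the factor $N^{-1}$ absorbs $\ell$. What remains is $(S_{N/8}\zeta)\fn\Delta_Nv$, and $\ell\fn$ is bounded. This proves (\ref{quad}).

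Similarly, (\ref{leib}), (\ref{first}) and (\ref{cubic}) give
$$\|\ell^2q^{(1)}\|_{s+1/2}\lesssim w\|b\|_{s+1/2}+\cF^{1/2},\qquad\|p^{(1)}\|_{s+1/2}\lesssim w^2\|b\|_{s+1/2}+\cF^{1/2}.$$
Use these bounds and (\ref{rem}), together with $\eps w\|b\|_{s+1/2}\le\cF^{1/2}$ and $w^2\ge\eps$. Every nonlinear term of (\ref{reg}) then contributes at most $C\eps w\cF$ to $\cE'$. So does the term $g\nabla\cdot v$. So does $w'$, because $\|b\|_s\lesssim\cF^{1/2}$. The remaining linear terms cancel. For $L$ large, we obtain
$$\cE'\le-2L\eps w(\cF-\cE)+C\eps w\cF\le-2\sigma'\cE .$$
Hence $\cE\le e^{\sigma_0}\cE(0)<E_*$. Moreover, Lemma \ref{strich} gives
$$\sigma(t)\ge\tfrac12\sigma_0e^{-LT}-C(T)L\eps^\kappa\ge\tfrac14\sigma_0e^{-LT}>\sqrt\eps$$
if $K$ is large. By continuity, these bounds hold on all of $[0,T/\eps]$.

\subsection{The Transport Regimes: a Strip of Variable Width}

Let $M_1-1$ bound the $H^{s_1}$ norms of $U_0$ and of the approximate solution of Lemma \ref{kdv}. Let $[0,t_1]\subset[0,T/\eps]$ be the largest interval on which $|U|_{H^{s_1}}\le M_1$. Constants may now depend on $M_1$, but not on $L$ or $K$. There are five steps.

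\medskip
{\bf Step 1.} \emph{The contour.} By (\ref{taylor}), the estimate (\ref{max}) applies to $a\pm v$. Call the resulting sequences $F_j^\pm$, and set
$$W_\pm(y)=\sum_{j:\ F_j^\pm>\sqrt\eps}\frac{F^\pm_j}{\cosh(y-j)},\qquad w_\pm(t,x)=W_\pm(x\mp c_0t).$$
Then $|W_\pm^{(n)}|\lesssim W_\pm\lesssim1$ for each $n$, and $\int W_\pm\lesssim(1+T)\eps^{-1/2}$. Define
$$\bs(t)=\tfrac12\sigma_0e^{-L\eps t},\qquad w=\bs+w_++w_-,$$
$$\sigma(t,x)=\bs(t)+L\eps\Big(\int_0^{x-c_0t}W_+-\int_0^{x+c_0t}W_-\Big).$$
If $K$ is large in terms of $L$ and $T$, then
\begin{equation}\label{sizes}
|\sigma-\bs|\le\bs/4,\qquad\bs\ge L\sqrt\eps\gtrsim h,\qquad\theta\lesssim L\eps .
\end{equation}
The purpose of this construction is the identity
\begin{equation}\label{mono}
\sigma_t\pm\sigma_x\omega'=-L\eps\big(\bs+(c_0\mp\omega')w_++(c_0\pm\omega')w_-\big).
\end{equation}

{\bf Step 2.} \emph{The energy.} Put $f^\sharp=\Lambda^2\cT P\dx^{s-2}f$ and
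$$V=(a^\sharp,v^\sharp,\eps wb^\sharp),\qquad\cE=1+|V|^2_{L^2},\qquad\cF=1+|V|^2_{H^{1/2}}.$$
For real $f$ and $r\in\{0,1/2\}$, one has $\|f\|_{s+r}\sim|f^\sharp|_{H^r}+|f|_{L^2}$. This follows from Proposition \ref{contour}(i),(iv), on writing $f$ as $(1-e^{-D^2})^{s-2}f$ plus Gaussian convolutions of $f$. Consequently $\cE(0)\le C(M)$, and
\begin{equation}\label{norms}
\begin{gathered}
\|(a,v)\|_s\lesssim\cE^{1/2},\qquad\|(b,\ell v)\|_s\lesssim\cE^{1/2}+(\bs\cF)^{1/2},\\
\|(a,v)\|_{s+1/2}+\eps\bs\|b\|_{s+1/2}\lesssim\cF^{1/2}.
\end{gathered}
\end{equation}

Assume for the moment that $\cE\le E_*$, where $E_*$ will be fixed after $L$ and before $K$. By Proposition \ref{contour}(iv), $\|U\|_{s_1}\lesssim M_1+\bs E_*^{1/2}\lesssim1$, since $\bs\le1/K$. By construction, $|v|\lesssim w$. With (\ref{taylor}) and Proposition \ref{contour}(iv), this gives the pointwise bound
\begin{equation}\label{point}
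|\cT(B_1v)|\lesssim w\qquad\mbox{for }B_1\in\{1,A_0,A_1,A_2\}.
\end{equation}

Call a term \emph{negligible} if it can be written $R_0+R_1$ with
$$|R_0|_{L^2}\lesssim\eps\big(L\cE^{1/2}+(\bs\cF)^{1/2}\big),\qquad|R_1|_{H^{-1/2}}\lesssim\eps\bs\cF^{1/2}.$$
Its scalar product with $V$ is then at most $C\eps(L\cE+\bs\cF)$.

\medskip
{\bf Step 3.} \emph{The system for $V$.} We claim that, up to negligible terms,
\begin{equation}\label{sysV}
\begin{aligned}
\dt V_1&=\sigma_t|D|V_1+\sigma_x\omega'|D|V_2-i\omega V_2-i\eps\cH V_1-i\eps\cZ\omega V_2,\\
\dt V_2&=\sigma_t|D|V_2+\sigma_x\omega'|D|V_1-i\omega V_1-i\eps\cH V_2+\eps^2\textstyle\sum\beta B|D|b^\sharp,\\
\dt V_3&=\sigma_t|D|V_3-i\eps\cH V_3-\eps gw\dx V_2 .
\end{aligned}
\end{equation}
Here
$$\cH=\big((A_2v)A_2-\gamma(A_1v)A_1\big)JD,\qquad\cZ=\zeta J\fn/m,$$
with coefficients evaluated on the real axis. The sum is finite, each $B$ is bounded, and $\beta=\cT(B_1v)\cT(B_2v)$ with $B_1,B_2$ as in (\ref{cubic}). We go through the terms of (\ref{reg}), using (\ref{sizes}) and (\ref{norms}) throughout.

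\emph{Linear terms.} One has $\dt\cT f=\cT\dt f+\sigma_t\cT Df$. Apply Proposition \ref{contour}(iii) to $|\xi|$ and to $\omega$. Apply it also to $\xi-|\xi|$, which vanishes on the range of $P$; this allows $D$ to be replaced by $|D|$. The errors of order zero have size $L\eps$, and so do the commutators with $\Lambda^2$. The errors of order one have size $L^2\eps^2$. In the third equation, the latter contribute
$$L^2\eps^3\|b\|_{s+1/2}\lesssim L^2\eps^2\bs^{-1}\cF^{1/2}\le\eps\bs\cF^{1/2}.$$
The term $\eps w_tb^\sharp$ and the commutators with $w$ are at most $C\eps\|b\|_s$ in $L^2$. All these errors are negligible.

\emph{Remainders.} By (\ref{rem}), the contributions of $q^R$ and $p^R$ are bounded in $H^{-1/2}$ by $C\eps^2\cF^{1/2}+C\eps^3\|b\|_{s+1/2}$. This is negligible because $\bs^2\ge\eps$.

\emph{Lower-order Leibniz terms.} Consider $\ell q^{(1)}$ and $p^{(0)}$ in the first two equations. By (\ref{first}), the terms in which $\dx^{s-2}$ does not fall on a single factor are at most $C\eps\|(a,\ell v)\|_s$ in $L^2$. For $p^{(1)}$, and for $\ell^2q^{(1)}$ in the third equation, (\ref{leib}) lets us put all the derivatives on $\zeta$. The error is $C(E_*)\eps^2\cF^{1/2}$ in $H^{-1/2}$, which is negligible for small $\eps$.

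\emph{Top-order terms.} Before applying $\cT$, move the undifferentiated factors to the left of all multipliers, by Proposition \ref{contour}(ii). The commutators contribute at most $C\eps\|(a,\ell v)\|_s+C\eps^2\|b\|_s$ in $L^2$. The three terms of $q^{(1)}(\zeta,\dx^{s-2}v)$ then combine into the multiplier $\fn$, and $\ell\fn\xi=(\fn/m)\omega$. Every remaining multiplier has size $|\xi|$ and acts on $P\dx^{s-2}(a,v,b)$.

We now pass $\cT$ through these multipliers by Proposition \ref{contour}(iii). The error is at most $C\eps\theta(\cF^{1/2}+\eps\|b\|_{s+1/2})$ in $H^{-1/2}$, and is negligible. So are the commutators with $\Lambda^2$ and $w$. Finally, in the quadratic terms, $\cT(A_jv)$ and $\cT\zeta$ differ from $A_jv$ and $\zeta$ by $O(\bs)$, and $A_0v=O(h)$. This proves (\ref{sysV}).

\medskip
{\bf Step 4.} \emph{The energy inequality.} Let $\Gamma=\vartheta(hD)|D|^{1/2}$, where $0\le\vartheta\le1$ is smooth, vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Put
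$$\cG=|w^{1/2}\Gamma V|^2_{L^2},\qquad\tilde\cE=\cE+\eps\,{\rm Re}(\cZ V_2,V_2)\sim\cE .$$

The terms of (\ref{sysV}) containing $\sigma$ are diagonal in the variables $V_1\pm V_2$ and $V_3$. The functions $w_\pm^{1/2}$ have bounded derivatives. For $e=c_0\pm\omega'$ or $e=c_0$, (\ref{group}) therefore gives
\begin{align*}
{\rm Re}(w_+e|D|f,f)&\ge(e|D|w_+^{1/2}f,w_+^{1/2}f)-C|f|_{L^2}^2\\
&\ge C^{-1}|w_+^{1/2}\Gamma f|^2_{L^2}-C|f|^2_{L^2},
\end{align*}
and likewise for $w_-$. By (\ref{mono}), these terms contribute to $\cE'$ at most
$$-C^{-1}L\eps(\bs\cF+\cG)+CL\eps\cE .$$

The terms $-i\omega V_j$ cancel in $\cE'$. The operators $\cH$ and $\cZ\omega$ are self-adjoint up to bounded operators, so $\cH$ contributes $O(\eps\cE)$. In the derivative of $\eps\,{\rm Re}(\cZ V_2,V_2)$, write $\dt V_2=-i\omega V_1+R$, where $|R|_{H^{-1/2}}\lesssim\bs\cF^{1/2}$. The main part cancels the contribution of $-i\eps\cZ\omega V_2$, up to $O(\eps\cE)$. The rest is $O(\eps\cE+\eps\bs\cF)$.

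There remain the last terms of the second and third equations, which form the Kelvin--Helmholtz coupling. Up to $O(\eps^2\cF)$, each contributes expressions
$$\eps^2(\beta B|D|b^\sharp,V_2),\qquad|\beta|\lesssim w^2,$$
where we use (\ref{point}) for the first and $\beta=w^2$ for the second. The symbol $|\xi|-\Gamma^2$ is supported in $|\xi|\le2/h\lesssim1/\eps$. Its contribution is thus at most $C\eps^{3/2}\cF\le C\eps\bs\cF$. After a commutation, the contribution of $\Gamma^2$ is at most
$$C\eps\,|\eps w^{3/2}B\Gamma b^\sharp|_{L^2}\,|w^{1/2}\Gamma V_2|_{L^2}+C\eps^2\cF .$$
Moreover,
$$|\eps w^{3/2}B\Gamma b^\sharp|_{L^2}\lesssim|\Gamma(w^{1/2}V_3)|_{L^2}+\eps|b^\sharp|_{L^2}\lesssim\cG^{1/2}+\cE^{1/2}+\eps\cF^{1/2}.$$
Collecting these bounds, we find
$$\tilde\cE'\le(C-C^{-1}L)\,\eps(\bs\cF+\cG)+CL\eps\cE .$$

{\bf Step 5.} \emph{Closing the estimates.} Fix $L\ge C^2$. Then $\cE\le Ce^{CLT}\cE(0)$. Taking $E_*$ to be twice this bound removes, by continuity, the assumption made in Step 2. By Proposition \ref{contour}(iv), $e^{\bs|D|/4}U$ is bounded in $H^s$ on $[0,t_1]$.

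In particular, $U$ is an approximate solution of precision $\eps^2$ on this interval. By Proposition \ref{stab}, it lies within $C\sqrt\eps$ in $H^{s_1}$ of the approximate solution of Lemma \ref{kdv}. So $|U|_{H^{s_1}}<M_1$ on $[0,t_1]$ for small $\eps$, and therefore $t_1=T/\eps$.

\subsection{Removal of the Regularization}

Fix $\eps$. The solutions of (\ref{reg}) are bounded at some constant width $\rho>0$, uniformly in $\nu$. In the variables $(b,v)$, the difference $Z$ of two of them satisfies a linear equation $\dt Z=\nabla{\mathcal B}Z+O(\nu+\nu')$. By Proposition \ref{series}, ${\mathcal B}$ is bounded for $\|\cdot\|_2$ at all widths up to $\rho$.

On a time interval of fixed length, Picard iteration bounds $Z$ at width $\rho/4$ by its initial value at width $\rho/2$, plus $O(\nu+\nu')$. Interpolation with the uniform bound gives convergence at width $\rho/2$, and the argument can be repeated. The solutions therefore converge on $[0,T/\eps]$ as $\nu\to0$. The limit solves (\ref{euler}) and inherits the bounds. Uniqueness follows from the Cauchy--Kowalevski theorem. This proves Theorem \ref{exist}.\qed

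\subsection{Convergence of the Models}

\begin{theorem}\label{conv}
Consider one of the five regimes, with $d=1$ or $2$. Let $s\ge s_0$ and $M,T>0$. There are $K$ and $C$ such that the following holds for small $\eps$. If $|U_0|_{H^{s+1}}\le M$, then (\ref{euler}) has a solution $U$ on $[0,T/\eps]$ with
$$U(0)={\bf 1}_{\{|D|\le\eps^{-\kappa}/K\}}U_0 .$$
\begin{enumerate}
\item[i.] Let $U^{mod}$ solve a model of the regime (that is, (\ref{FD}), (\ref{model}) or a system of Remark \ref{families}) on $[0,t_1]\subset[0,T/\eps]$. Suppose that $U^{mod}(0)=U_0$ and $|U^{mod}|_{H^{s+1}}\le M$. Then, with $\varrho$ as in the table,
$$|(U-U^{mod})(t)|_{H^{s-s_0}}\le C(\eps^2+\varrho t),\qquad0\le t\le t_1 .$$
\item[ii.] In the transport regimes, $|U-U^{sc}|_{H^{s-s_0}}\le C\sqrt\eps$ on $[0,T/\eps]$. If $v_0=\ell_0\zeta_0$, the bound is $C\eps$.
\end{enumerate}
If $U_0$ satisfies (\ref{data}), one may take $U(0)=U_0$ instead, and the bound in (i) becomes $C\varrho t$.
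\end{theorem}

\begin{remark}
Nothing is assumed about solutions of the Euler equations. Bounded solutions of the models for times of order $1/\eps$ are constructed, for instance, in \cite{SX} for Boussinesq systems and in \cite{X} for ILW and BO systems. Part (ii) requires only the bound on $U_0$.
\end{remark}

\begin{proof}
The truncated data satisfy (\ref{data}) with $\sigma_0=K\eps^\kappa$ and with $eM$ in place of $M$. They differ from $U_0$ by at most $C\eps^2$ in $H^{s-s_0+1}$. By Theorem \ref{exist}, $U$ exists and is an approximate solution of precision $\eps^2$. Apply Proposition \ref{stab} with $U'=U^{mod}$, or with the approximate solutions of Lemma \ref{kdv}.
\end{proof}

\section{Optimality of the Width $\sqrt\eps$}

\begin{theorem}\label{sharp}
Consider a transport regime. Let $s\ge s_0$ and $M,T>0$. There is $k_0>0$ with the following property. For every $M'$, every sufficiently small $\eps$ and every $\rho>0$, there are data with
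$$|e^{k_0\sqrt\eps|D|}U_0|_{H^{s+1}}\le M$$
for which (\ref{euler}) has no solution on $[0,T/\eps]$ satisfying $\sup_t|e^{\rho|D|}U|_{H^s}\le M'$.
\end{theorem}

\begin{remark}
The conclusion of Theorem \ref{exist} thus fails even if its width $\sigma_0/K$ is replaced by an arbitrarily small function of $\eps$. We do not claim that a Sobolev norm blows up.
\end{remark}

We first reduce the matter to a linear problem. Solutions of the linearized equations are written $W=(\dot\zeta,\dot v)$, with $\dot b=\ell^2\dot\zeta$. A constant $C_\eps$ may depend on all the parameters, but not on $W$.

\begin{lemma}\label{lin}
Let $0<\rho\le\sigma_0\le1$ and let $\eps M'$ be small. Suppose that all real data with $|e^{\sigma_0|D|}U_0|_{H^{s+1}}\le M$ give solutions on $[0,T/\eps]$ with $|e^{\rho|D|}U|_{H^s}\le M'$. Let $\underline U$ be such a solution, with data of norm at most $M/2$. Then the equations linearized at $\underline U$ are solvable for $|t|\le T/\eps$, and
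$$\sup_{|t|\le T/\eps}|e^{\rho|D|/2}(\dot b,\dot v)|_{H^2}\le C_\eps|e^{\sigma_0|D|}W(0)|_{H^{s+1}}.$$
\end{lemma}

\begin{proof}
By the symmetry $(t,v)\mapsto(-t,-v)$, the hypothesis also holds for negative times. Let $W(0)$ be real and of norm $M/2$. For $\eta\in[-1,1]$, let $Z^\eta=(b,v)$ be the solution with data $\underline U(0)+\eta W(0)$. Let $R_0$ bound its norm $\|\cdot\|_2$ at width $\rho$.

Suppose that, at some time, $Z^\eta$ extends holomorphically to a disc $|\eta|<\eta_0$, with norm at most $2R_0$ at width $3\rho/4$. This is true at $t=0$. By the Cauchy--Kowalevski theorem, it remains holomorphic and bounded at width $\rho/2$ during a time step of fixed length.

During that step, the $H^2$ norm of ${\bf 1}_{\{n\le|D|<n+1\}}Z^\eta$ is at most $Ce^{-n\rho/2}$ on the disc. By hypothesis, it is at most $Ce^{-n\rho}$ on the real diameter. The two-constants theorem, applied in each half-disc, bounds it by $Ce^{-7n\rho/8}$ on a smaller disc. So $Z^\eta$ is holomorphic and bounded there at width $3\rho/4$. By Cauchy's estimate, its norm is at most $2R_0$ on a still smaller disc.

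Finitely many steps cover the time interval, and the radii do not depend on $W(0)$. Cauchy's estimate for $\partial_\eta Z^\eta$ at $\eta=0$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Small constants $\fa$ and $\tau<T/2$, and then $k_0$, will be chosen below. Put $\sigma_0=k_0\sqrt\eps$. Suppose that the conclusion fails for some small $\eps$ and some $\rho$, which we may take below $\sigma_0$.

{\bf Step 1.} \emph{A long, low wave.} Let $\underline U$ have data $\zeta_0=0$ and $v_0=\fa\sqrt\eps\,e^{-\eps^2x^2}$. These satisfy $|e^{|D|}U_0|_{H^{s+1}}\lesssim\fa$. By Theorem \ref{exist}, $\underline U$ is bounded for $|t|\le T/\eps$ in a strip of fixed width. Let $U^0$ be the solution of the linear wave system with speed $c_0$ and the same data, so that
$$v^0=\tfrac12\big(v_0(x-c_0t)+v_0(x+c_0t)\big).$$
Since $\dx U^0=O(\eps)$, it is an approximate solution of precision $\eps^2$. Proposition \ref{stab} gives $\underline U=U^0+O(\eps)$.

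Let $W$ solve the linearized equations with real data of compact spectrum. By Theorem \ref{exist} and Lemma \ref{lin}, $W$ is holomorphic in a strip of fixed width. By our supposition, Lemma \ref{lin} and uniqueness,
\begin{equation}\label{hyp}
\sup_{|t|\le T/\eps}|(\dot b,\dot v)|_{H^2}\le C_\eps|e^{\sigma_0|D|}W(0)|_{H^{s+1}}.
\end{equation}

{\bf Step 2.} \emph{An elliptic system on a contour.} Take $\varphi\in C_c^\infty((-1,1)^2)$ with $0\le\varphi\le\varphi(0,0)=1$. Put
$$\sigma=2\sigma_0\,\varphi(\eps t/\tau,\eps x/\tau),\qquad\varpi=\fa\eps^{3/2},\qquad Y=\cT(\varpi\dot b,\dot v).$$
Then $|\sigma_t|+\theta\lesssim k_0\eps^{3/2}/\tau$. Taylor's formula in the fixed strip gives $\cT(B\underline U)=B(0)U^0+O(\eps)$ for $B\in\{1,\ell^2,A_0,A_1,A_2\}$. In particular, $\|(\underline b,\underline v)\|_2\lesssim\fa$.

Linearize the last two equations of (\ref{reg}), with $J=1$. The term $g\dx\dot\zeta$ is of lower order, being bounded in $\|\cdot\|_1$ by $C_\eps|Y|_{H^1}$. Among the terms coming from the nonlinearity, we single out
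$$\eps\dx\ell^2q^{(1)}(\dot\zeta,\underline v),\qquad\eps\dx(dp^{(0)}(\underline v)\dot v),\qquad\eps^2\dx p^{(1)}(\dot\zeta,\underline v).$$
By Proposition \ref{series} with $r=2$, all the others contribute at most $C(\eps^2+\fa\varpi)|Y|_{H^2}$ to the $H^1$ norm of $\dt Y$.

In the three terms singled out, we work modulo operators of lower order. We may then move the coefficients to the left, and replace the multipliers $A_1,A_2$ acting on $W$ by their limit $1/(1+\gamma)$ at infinity. The terms with a factor $A_0\underline v$ contribute $O(\eps^2)|Y|_{H^2}$ and are set aside. Put
$$\cV=\frac{A_2\underline v-\gamma A_1\underline v}{1+\gamma},\qquad S=(A_1+A_2)\underline v .$$
The formulas (\ref{first}) reduce to
$$\ell^2q^{(1)}\simeq\cV\dot b,\quad dp^{(0)}\dot v\simeq\cV\dot v,\quad u_j^{(1)}\simeq(-1)^j\frac{\cV-u_j^{(0)}}{g(1+\gamma)}\dot b,\quad p^{(1)}\simeq-\frac{\gamma S^2}{g(1+\gamma)^2}\dot b .$$

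On the box $|t|,|x|\le2\tau/\eps$, the functions $\eps\cT\cV/\varpi$ and $\eps\cT S/\varpi$ are within $C\tau+o(1)$ of the constants
$$\cV_0=\frac{\delta-\gamma}{(1+\gamma)(\gamma+\delta)},\qquad S_0=\frac{1+\delta}{\gamma+\delta}.$$
Here $o(1)\to0$ as $\eps\to0$. Let $0\le\chi\le1$ be smooth, supported in this box and equal to $1$ near the support of $\sigma$. We have shown that
$$(\dt+\varpi{\sf A}\dx)(\chi Y)=R,\qquad{\sf A}=\begin{pmatrix}\cV_0&g\\-\frac{\gamma S_0^2}{g(1+\gamma)^2}&\cV_0\end{pmatrix},$$
where
$$|R|_{H^1}\le C\Big(\fa+\tau+\frac{k_0}{\fa\tau}+o(1)\Big)\varpi|Y|_{H^2}+C_\eps|Y|_{H^1}$$
and $C$ is independent of $\fa$, $\tau$, $k_0$ and $\eps$.

{\bf Step 3.} \emph{Conclusion.} The eigenvalues $\cV_0\pm i\sqrt\gamma S_0/(1+\gamma)$ of ${\sf A}$ stay away from the real axis. Plancherel's theorem in $(t,x)$ therefore gives
$$\varpi|\dx(\chi Y)|_{L^2_tH^1}\le C|R|_{L^2_tH^1}.$$
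The function $(1-\chi)Y$ involves only values of $W$ on the real axis, so it is controlled by (\ref{hyp}). Moreover, for each $\nu>0$,
$$|\cT f|_{H^1}\le C\sqrt\nu\,|\cT f|_{H^2}+C_\nu|f|_{L^2}$$
for real $f$. This follows from Proposition \ref{contour}(i), since $\nu^{-1/2}(1-e^{-\nu\xi^2})$ has size $\jb\xi$.

Choose $\fa$ and $\tau$ small, and then $k_0\ll\fa\tau$. All the terms of $R$ can now be absorbed, and we obtain
$$|Y|_{L^2_tH^2}\le C_\eps|e^{\sigma_0|D|}W(0)|_{H^{s+1}}.$$
The equation gives the same bound for $\dt Y$ in $L^2_tH^1$, and hence for $Y$ at $(t,x)=(0,0)$. In particular,
$$|\dot v(0,-2i\sigma_0)|\le C_\eps|e^{\sigma_0|D|}W(0)|_{H^{s+1}}.$$
Take $W(0)=(0,x^{-1}\sin x\cos Nx)$. The left side is at least $C^{-1}e^{2\sigma_0N}$, and the right side is at most $C_\eps N^{s+1}e^{\sigma_0N}$. Letting $N\to\infty$ gives a contradiction.
\end{proof}

\appendix
\section{Proof of Proposition \ref{contour}}

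When $d=2$ the width is constant, and (i) and (iv) follow from Plancherel's theorem. Let $d=1$. The proof has four steps.

\medskip
{\bf Step 1.} \emph{An amplitude for $B$.} We may multiply $B$ by $e^{-\nu\xi^2}$, provided that the estimates are uniform in $\nu$. The convolution kernel of $B$ is then entire. Move the convolution integral to the contour $y-i\sigma(y)$. The kernel is evaluated at $(x-y){\sf j}$, where
$${\sf j}(x,y)=1-i\frac{\sigma(x)-\sigma(y)}{x-y}.$$
Rotating the two half-lines in the integral that defines the kernel gives $\cT B=\tilde B\cT$, with
$$\tilde Bf(x)=\frac1{2\pi}\iint e^{i(x-y)\xi}B(\xi/{\sf j})\frac{1-i\sigma'(y)}{\sf j}f(y)\,d\xi\,dy .$$
This is Kuranishi's device for a complex change of variables. The function ${\sf j}-1$ and its derivatives are $O(\min(\theta,|x-y|^{-1}))$. Split the amplitude with a cut-off $\chi(\xi)$ equal to $1$ near $\xi=0$.

\medskip
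{\bf Step 2.} \emph{High frequencies.} By Cauchy's estimates, this part of the amplitude satisfies $|\partial_{x,y}^\alpha\partial_\xi^n(\cdot)|\lesssim\lambda_0\jb\xi^{-n}$. The weights obey the same symbol estimates, uniformly in $h$. The standard calculus \cite[Chapter XVIII]{H} gives (i) and (ii) for this part. In (ii), only a fixed number of derivatives of $\cT f_1$ are needed.

For (iii), note that every $y$-derivative of the amplitude carries a factor $\theta$. Up to an operator of order $0$ and norm $O(\theta)$, we may therefore set $y=x$. The amplitude becomes $1-\chi$ times
$$B\big(\xi/(1-i\sigma'(x))\big)=B(\xi)+i\sigma'(x)\xi B'(\xi)+O(\theta^2|\xi|),$$
with the corresponding bounds on derivatives.

\medskip
{\bf Step 3.} \emph{Low frequencies.} This part is $(\chi B)(D)\circ(1-i\sigma')$ plus an operator with amplitude $({\sf j}-1)\chi G$, where $|\xi^n\partial_\xi^nG|\lesssim1$. The kernel of the latter operator and its $x$-derivatives are bounded by
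$$C\min(\theta,|x-y|^{-1})\jb{x-y}^{-1}\lesssim\jb{x-y}^{-2}.$$
So the low-frequency part maps $L^2$ boundedly into all the Sobolev spaces in use. This completes (i) and (ii). If $B$ has size $|\xi|$, then $G$ gains a factor $|\xi|$, and the kernel is $O(\theta\jb{x-y}^{-2})$. The low-frequency part then differs from $(\chi B)(D)$ by a smoothing operator of norm $O(\theta)$. This completes (iii).

\medskip
{\bf Step 4.} \emph{Proof of (iv).} The upper bound follows from the Taylor series $\cT=\sum\sigma^nD^n/n!$, because $|\sigma^n|_{W^{N_0,\infty}}\lesssim\jb n^{N_0}(5\bs/4)^n$.

For a function $\varsigma(x)$, let $Q_\varsigma$ have symbol $e^{-\varsigma(x)|\xi|}$. Expand this symbol as
$$\sum_{n\ge0}\Big(\frac{\bs-\varsigma}{\bs}\Big)^n\frac{(\bs|\xi|)^n}{n!}e^{-\bs|\xi|}.$$
It follows that $Q_\sigma$ and $Q_{\sigma-\bs/4}$ are bounded on $H^{\pm r}$. If $\phi$ has compact spectrum in $(-\infty,0]$, then $\cT\phi=Q_\sigma\phi$. Cauchy's theorem gives
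$$\int(Pf)\phi\,dx=\int(\cT Pf)(Q_\sigma\phi)(1-i\sigma')\,dx .$$
Replace $\phi$ by $e^{\bs|D|/4}\phi$ and argue by duality. This gives $|e^{\bs|D|/4}Pf|_{H^r}\lesssim|\cT Pf|_{H^r}$. For real $f$, one has $\cT f=\cT Pf+Q_\sigma\overline{Pf}$ and $\cT_{-1}f=\overline{\cT f}$. Together with (i), this proves the lower bound and the last assertion.

Finally, let $J=e^{-\bs^2D^2}$. The Taylor series gives $|(\cT-1)Jf|_{H^r}\lesssim\bs|f|_{H^{r+1}}$. Since $(1-J)/\bs$ has size $\jb\xi$, both $\cT(1-J)f$ and $(1-J)f$ are at most $C\bs\|f\|_{r+1}$ in $H^r$.\qed

\end{document}
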